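\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gp}{\Gamma_0^+}

\begin{document}
\title[Uniqueness of stationary measures on tori]{Affine random walks on tori with a unique stationary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for Haar measure to be the only stationary measure of a random walk generated by finitely many affine endomorphisms of a torus. The linear parts need not commute, expand, act irreducibly or generate a semisimple group. For expanding maps the condition says that no finite union of proper affine subtori is invariant. This removes the commutativity and expansion assumptions from a theorem of Dayan, Ganguly and Weiss, and replaces their irrationality condition by the optimal one. We deduce an equidistribution statement for self-affine sets whose defining maps have different linear parts.
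\end{abstract}
\maketitle

\section{Introduction}

This paper determines which random walks on a torus, generated by finitely many affine maps, have Haar measure as their only stationary measure. Dayan, Ganguly and Weiss \cite{DGW} found a sufficient condition when the linear parts are expanding and commute, and applied it to digital expansions in self-similar sets. We give a condition which is necessary and sufficient, for arbitrary linear parts. As in \cite{DGW}, there is a consequence for typical points of self-affine sets.

\subsection{Random walks on tori}
Fix $d\times d$ integer matrices $D_1,\dots,D_k$, vectors $\alpha_i\in\R^d$ and weights $p_i>0$ with sum $1$. Put
\[
h_i(x)=D_ix+\alpha_i,\qquad \mu=\sum_i p_i\delta_{h_i}.
\]
A probability measure $\nu$ on $\T^d=\R^d/\Z^d$ is \emph{$\mu$-stationary} if $\nu=\sum p_i\,h_i\nu$, where $h\nu$ is the image of $\nu$ under $h$. If some $D_i$ is singular then Haar measure is not stationary, so we assume throughout that $\det D_i\ne0$.

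The case of a single map is classical \cite{F61,HP}. For linear walks by automorphisms, stationary measures were classified by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and by Benoist and Quint \cite{BQ1,BQ2}, under irreducibility or semisimplicity assumptions. Eskin and Lindenstrauss \cite{EL} work with an assumption of uniform expansion on average. He and de Saxc\'e \cite{HS} proved quantitative equidistribution for semisimple linear walks. He, Lakrec and Lindenstrauss \cite{HLL} did so for affine walks whose linear parts generate a strongly irreducible subgroup of $\mathrm{SL}_d(\Z)$ which is proximal or Zariski connected; there the only obstruction is a finite orbit. Recently Frisch and Vigdorovich \cite{FV} removed all moment assumptions from the classification for large classes of linear actions.

For non-invertible affine maps, the main theorem of \cite{DGW} says that Haar measure is the only stationary measure if the $D_i$ commute, all their eigenvalues have modulus greater than $1$, and the vectors
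\begin{equation}\label{eq:DGW}
(I-D_i)\alpha_j-(I-D_j)\alpha_i\qquad(1\le i,j\le k)
\end{equation}
generate a dense subgroup of $\T^d$.

To state our result we regard $h_1,\dots,h_k$ as the generators of a free group $\Gamma$ acting affinely on $\R^d$. Write $D_g$ for the linear part of $g\in\Gamma$. Let $G$ be the Zariski closure of $\{D_g\}$ in $\mathrm{GL}_d(\mathbb C)$, and let $G^\circ$ be its identity component. Then
\[
\Gamma_0=\{g\in\Gamma: D_g\in G^\circ\}
\]
is a normal subgroup of finite index. Let $B=\{h_1,\dots,h_k\}^{\mathbb N}$, with the measure $\beta=\mu^{\otimes\mathbb N}$ and the shift $T$. For $b\in B$ put $g_n=b_1\cdots b_n$. Let $\tau$ be the first $n\geq1$ with $g_n\in\Gamma_0$, and let $\mu_0$ be the law of $g_\tau$.

A subspace is called \emph{invariant} if it is preserved by $G^\circ$. For invariant subspaces $U\subseteq W\subseteq\R^d$, we say that $W/U$ is \emph{contracted} if $W=U$ or
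\[
\lim_{n\to\infty}\frac1n\int\log\|D_g\|_{W/U}\,d\mu_0^{*n}(g)<0 .
\]

\begin{defn}
A \emph{trap} consists of invariant subspaces $U\subseteq W\subseteq\R^d$ and a point $x_0\in\R^d$, such that $U$ is rational, $U\neq\R^d$, the quotient $W/U$ is contracted, and
\begin{equation}\label{eq:trap}
g(x_0)-x_0\in W+\Q^d\qquad\text{for all }g\in\Gamma_0 .
\end{equation}
\end{defn}

Thus a trap is a finite orbit in a factor torus, up to directions which the walk contracts.

\begin{thm}\label{thm:main}
Haar measure is the only $\mu$-stationary probability measure on $\T^d$ if and only if there is no trap.
\end{thm}

If $G$ is connected then $\mu_0=\mu$, and \eqref{eq:trap} says that $\alpha_i\in(I-D_i)x_0+W+\Q^d$ for all $i$. Only maximal $U$ need be examined, since one may replace $(U,W)$ by $(U',W+U')$ for any proper invariant rational $U'\supseteq U$. For instance, if
\[
D_1=\begin{pmatrix}2&0\\0&3\end{pmatrix},\qquad D_2=\begin{pmatrix}2&1\\0&3\end{pmatrix},
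\]
then uniqueness holds exactly when the second coordinate of $\alpha_1-\alpha_2$ is irrational.

In general the subspace $W$ cannot be dispensed with, and uniqueness may depend on the weights (Example \ref{ex:weights}). For expanding maps the criterion is simpler.

\begin{cor}\label{cor:expanding}
Suppose that no $D_i$ has an eigenvalue of modulus less than $1$. The following are equivalent.
\begin{enumerate}
\item Haar measure is the only $\mu$-stationary probability measure.
\item Every orbit in $\T^d$ of the semigroup generated by the $h_i$ is dense.
\item No non-empty finite union of translates of proper subtori is mapped into itself by every $h_i$.
\end{enumerate}
\end{cor}

The theorem of \cite{DGW} is recovered, in a sharp form, in \S\ref{ss:remarks}. Breiman's law of large numbers \cite{Br} turns Theorem \ref{thm:main} into a statement on trajectories.

\begin{cor}\label{cor:traj}
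If there is no trap, then for every $x\in\T^d$ and $\beta$-a.e.\ $b$ the sequence $(b_n\cdots b_1x)_{n\ge1}$ is equidistributed with respect to Haar measure.
\end{cor}

Unlike \cite{BFLM,HS,HLL}, we obtain no rate of convergence. Nor do we list all stationary measures when there is a trap; that problem contains Furstenberg's $\times2,\times3$ conjecture.

\subsection{Self-affine sets}
Suppose that the maps $f_i(x)=D_i^{-1}x+t_i$ are contractions for some norm on $\R^d$. Their attractor is the image of the coding map $\pi(\underline i)=\lim_n f_{i_1}\circ\cdots\circ f_{i_n}(0)$. The case in which all $D_i$ are powers of one matrix is treated in \cite{DGW}, and Remark 6 there raises the question of different linear parts. We have the following statement, in which a point is expanded along its own code.

\begin{thm}\label{thm:fractal}
Suppose that the maps $h_i(x)=D_i(x+t_i)$ satisfy condition (3) of Corollary \ref{cor:expanding}. Then for almost every $\underline i$, with respect to any Bernoulli measure with positive weights, the sequence $\bigl(D_{i_n}\cdots D_{i_1}\pi(\underline i)\bigr)_{n\ge1}$ is equidistributed in $\T^d$.
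\end{thm}

\subsection{The method}
We take a smallest factor carrying a stationary measure other than Haar measure, and an irreducible subtorus of it. If the linear parts commute on the subtorus, Bessel's inequality forces them to commute on the whole factor, and we then use the commutator argument of \cite{DGW}. Otherwise we use a classification of stationary measures for irreducible linear walks (Theorem \ref{thm:linear}) to construct an equivariant measurable section. A second application, to the second differences of the section, shows that the section is affine.

Theorem \ref{thm:linear} is proved by the exponential drift of Benoist and Quint \cite{BQ1,BQ2}. It has to allow an arbitrary centre, compact factors and arbitrary determinants. Where \cite{BQ2} conditions the norms of random products to lie in a window and uses a local limit theorem, we use a slowly decaying weight, for which an elementary estimate suffices.

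\section{Preliminaries}

We collect the facts on random walks and solenoids which we need. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Limit measures}
Let $\Gamma^+$ be the monoid of positive words, $\Gp=\Gamma^+\cap\Gamma_0$ and $F=\Gamma/\Gamma_0$. For $f\in F$ fix $t_f\in\Gamma^+$ in the class $f^{-1}$, with $t_1=1$. For $g\in\Gamma^+$ of class $f$ write
\[
g'=g\,t_f\in\Gp .
\]
The increments $g_n'^{-1}g_{n+1}'$ range over the finite set $\{t_f^{-1}h_it_{fh_i}\}$, which generates $\Gamma_0$. Hence $\Gp$ generates $\Gamma_0$, and its linear parts are Zariski dense in $G^\circ$. A regular map on $G^\circ$ which takes finitely many values on $\Gp$ is therefore constant. We refer to this fact as \emph{connectedness}.

The return times $\tau=\tau_1<\tau_2<\cdots$ of $g_n$ to $\Gamma_0$ cut $b$ into independent blocks of law $\mu_0$, and $\tau$ has an exponential tail. Every $\mu$-stationary measure is $\mu_0$-stationary, by optional stopping. \emph{From now on ``stationary'' means $\mu_0$-stationary.} We write $gb$ for the concatenation of a word $g$ and a sequence $b$. Equivariance identities are understood to hold almost everywhere, for each $g\in\Gp$.

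\begin{prop}[Furstenberg \cite{F63}; see {\cite[Chap.~2]{BQbook}}]\label{prop:F}\leavevmode
\begin{enumerate}
\item Let $\phi$ be a bounded function on $\Gp$ with $\phi(g)=\sum_h\mu_0(h)\phi(gh)$. For a.e.\ $b$ and all $h\in\Gp$, the sequence $\phi(g_n'h)$ converges to a limit independent of $h$.
\item Let $\nu$ be a stationary probability measure on a locally compact second countable $\Gp$-space. For a.e.\ $b$ there is a probability measure $\nu_b$ with $g_n'h\nu\to\nu_b$ for all $h\in\Gp$. Moreover $\nu=\int\nu_b\,d\beta$ and $\nu_{gb}=g\nu_b$.
\item Suppose also that $\Gamma_0$ acts and $\nu$ is ergodic. Then any measurable real function with $\phi(gb,gx)\ge\phi(b,x)$ is constant a.e.\ for the measure $d\nu_b(x)\,d\beta(b)$.
\end{enumerate}
\end{prop}

In (1), convergence holds along all $n$, and not only along return times. Indeed $\phi$ extends to a bounded $\mu$-harmonic function on $\Gamma^+$ by stopping the walk when it enters $\Gamma_0$, and $\sum_n\int|\phi(g_nh)-\phi(g_n)|^2d\beta<\infty$ for every $h\in\Gamma^+$. Statement (3) is the ergodicity of the measure preserving map $(b,x)\mapsto(T^\tau b,g_\tau^{-1}x)$.

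\begin{lem}\label{lem:countable}
A finite stationary measure on a countable set, with a left or right action of $\Gamma_0$, is carried by finite orbits. If the set consists of vectors or subspaces in an algebraic representation of $G^\circ$, the measure is carried by fixed points.
\end{lem}

\begin{proof}
The atoms of largest mass form a finite invariant set. Remove them and repeat. The second statement follows by connectedness.
\end{proof}

\subsection{Solenoids}
By a \emph{module} we mean a quotient $V=V''/V'$ of invariant subspaces of $\Q^d$. The image $\Lambda$ of $V''\cap\Z^d$ is a lattice in $V$, mapped into itself by $\Gp$. Let $\A=\R\times\A_{\rm f}$ be the ad\`eles of $\Q$. Write $V_\R$, $V_{\rm f}$, $V_\A$ for the tensor products of $V$ with $\R$, $\A_{\rm f}$, $\A$, and $\widehat\Lambda$ for the closure of $\Lambda$ in $V_{\rm f}$. Put
\[
X_V=V_\A/V,\qquad \bar X_V=X_V/\widehat\Lambda=V_\R/\Lambda .
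\]
The solenoid $X_V$ is a compact connected group and a $\Q$-vector space. Its characters $e_\kappa$ are indexed by $\kappa\in V^*$, with $e_\kappa(x)=e^{2\pi i\kappa(x)}$ for $x\in V_\R$. We write $\hat\nu(\kappa)=\int e_\kappa\,d\nu$.

The group $\Gamma_0$ acts linearly on $X_V$. If $V$ is a quotient of $\Q^d$, it also acts affinely. The projection $x\mapsto\bar x$ to the torus $\bar X_V$ is $\Gp$-equivariant and maps $V_{\rm f}$ onto the torsion points. Every stationary measure on $\bar X_V$ lifts to one on $X_V$, by the Markov--Kakutani theorem.

Suppose that $V$ is irreducible. The $\Q$-span $E\subseteq\operatorname{End}(V)$ of the $D_g$, $g\in\Gp$, is a simple algebra, and its centre $K$ is a number field. For a place $v$ of $K$ put $V_v=V\otimes_KK_v$ and $E_v=E\otimes_KK_v$. The algebra $E_v$ is simple, and $V_\R=\bigoplus_{v\mid\infty}V_v$. Let $V^-$ be the sum of the contracted archimedean $V_v$. Let $V^0$ be the sum of the archimedean $V_v$ on which $\Gamma_0$ is bounded; we give it an invariant Euclidean norm.

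A contracted subspace contains no non-zero lattice vector, so $V^-\ne V_\R$. If $V^0\cap V\neq0$, then $V^0=V_\R$ by irreducibility, so $\Gp$ acts on $\Lambda$ through a finite set, and acts trivially by connectedness. Thus $V^0\cap V=0$ unless $V$ is the trivial module.

\subsection{Equivariant functions}

\begin{lem}\label{lem:eigen}
Let $Z$ be a finite product of solenoids, each with its linear or affine action, and give $Z$ Haar measure. Let $\varpi$ be a finite-dimensional unitary representation of $\Gamma_0$. Let $\phi$ be a bounded measurable vector function on $B\times Z$ with $\phi(gb,gz)=\varpi(g)\phi(b,z)$. Then the Fourier coefficients $c_\kappa$ of $\phi(b,\cdot)$ do not depend on $b$. If $c_\kappa\ne0$, then
\[
\kappa D_g=\kappa,\qquad \varpi(g)c_\kappa=e_\kappa(g(0))\,c_\kappa\qquad(g\in\Gamma_0).
\]
\end{lem}

\begin{proof}
We have $e_\kappa(g(0))c_\kappa(gb)=\varpi(g)c_{\kappa D_g}(b)$. So $\kappa\mapsto\int|c_\kappa|^2d\beta$ is a finite stationary measure, and is carried by fixed $\kappa$. For such $\kappa$ we have $c_\kappa(gb)=\varpi'(g)c_\kappa(b)$, where $\varpi'(g)=\overline{e_\kappa(g(0))}\varpi(g)$ is unitary. The expectation of $c_\kappa$ given the first $j$ blocks is $\varpi'(g_{\tau_j})\int c_\kappa\,d\beta$. Letting $j\to\infty$ gives $|c_\kappa|=|\int c_\kappa\,d\beta|$ a.e., so $c_\kappa$ is constant.
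\end{proof}

\section{Irreducible linear walks}\label{sec:linear}

In this section $V$ is an irreducible module whose algebra $E$ is not commutative. The action on $X=X_V$ is the linear one, and we write $g$ for $D_g\in E$. The group $V^0\times V_{\rm f}$ injects into $X$; let $X^0$ be its image.

\begin{thm}\label{thm:linear}
An ergodic stationary probability measure on $X$ is either Haar measure or is carried by $X^0$.
\end{thm}

Let $S$ be the set of places of $K$ above $\infty$ and above the primes dividing $\prod_i\det D_i$. Put $V_S=\prod_{v\in S}V_v$. The complementary factor of $V_\A$ has a basis of $\Gamma_0$-invariant neighbourhoods of $0$. On $V_v$ we use the maximum norm in a $K_v$-basis, and on $E_v$ the operator norm.

\subsection{Escape from subspaces}
The next two lemmas combine non-amenability with Liouville's inequality, in a way familiar from \cite{BG}.

\begin{lem}\label{lem:escape}
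We have $\mu_0^{*n}(H)\le Ce^{-cn}$, uniformly over proper $K$-subspaces $H$ of $E$.
\end{lem}

\begin{proof}
The Zariski closure of $\Gamma_0$ in $(E\otimes_K\mathbb C)^\times\cong\mathrm{GL}_m(\mathbb C)$ is connected and irreducible. It is therefore reductive with scalar centre, and the commutator subgroup of $\Gamma_0$ spans $E$ over $K$.

Let $\mathcal G_j$ be the countable set of $j$-dimensional $K$-subspaces of $E$ which are not left ideals, with $\Gamma_0$ acting on the left. We claim that it has no invariant mean. Over a finite extension $K'$ of $K$, split $\bigwedge^j_KE$ into absolutely irreducible representations of $\Gamma_0$. No member of $\mathcal G_j$ is fixed by the commutator subgroup, so its Pl\"ucker vector has a non-zero component in a summand of dimension at least $2$. An invariant mean on $\mathcal G_j$ would thus give one on $\PP(M)$, for one such summand $M$. This gives an invariant probability measure on $\PP(M\otimes K'_w)$ for every place $w$ of $K'$.

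By connectedness, $\Gamma_0$ is strongly irreducible on $M\otimes K'_w$ and has infinite image in $\mathrm{PGL}(M)$. Being finitely generated, this image is unbounded at some $w$. But by Furstenberg's lemma \cite[\S3.2]{Z}, a strongly irreducible group preserving a probability measure on a projective space over a local field is projectively bounded. The claim follows.

Consequently $\sum_g\mu_0(g)g$ has spectral radius less than $1$ on $\ell^2(\mathcal G_j)$. Otherwise it has an approximate eigenvalue of modulus $1$. By uniform convexity, the squared moduli of the approximate eigenvectors are almost invariant in $\ell^1$, and they give an invariant mean. Thus $\mu_0^{*n}\{g:g^{-1}H=H'\}\le Ce^{-cn}$ for all $H,H'\in\mathcal G_j$.

For $j<\dim_KE$, let $q_j(n)$ be the supremum of $\mu_0^{*n}(H)$ over $\dim H\le j$. It is non-increasing in $n$, and $q_0=0$. A proper left ideal contains no invertible element. For $H\in\mathcal G_j$, Cauchy--Schwarz gives
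\[
\mu_0^{*2n}(H)^2\le\iint\mu_0^{*n}(g^{-1}H\cap h^{-1}H)\,d\mu_0^{*n}(g)\,d\mu_0^{*n}(h)\le Ce^{-cn}+q_{j-1}(n).
\]
The lemma follows by induction on $j$.
\end{proof}

\begin{lem}\label{lem:small}
For all $f_1,f_2\in F$, $v\in S$, $L\ge1$ and all non-zero $K_v$-linear forms $\varphi$ on $E_v$,
\[
\mu^{*L}\bigl\{a:\ \gamma=t_{f_1}^{-1}at_{f_2}\in\Gamma_0,\ \ |\varphi(\gamma)|\le e^{-CL}\|\varphi\|\bigr\}\le Ce^{-cL}.
\]
\end{lem}

\begin{proof}
In a fixed $K$-basis of $E$, the coordinates of such $\gamma$ have height $e^{O(L)}$. A non-zero determinant formed from them has $v$-adic size at least $e^{-O(L)}$. By Cramer's rule, if $C$ is large then all the $\gamma$ in question lie in one proper $K$-subspace $H$.

Let the walk $t_{f_1}^{-1}b_1b_2\cdots$ enter $\Gamma_0$, at a point $\gamma_1$, and then return $j=\lfloor\delta L\rfloor$ more times, arriving at $\gamma_1\gamma_2$. The element $\gamma_2$ has law $\mu_0^{*j}$ and is independent of $\gamma_1$. For small $\delta$, the arrival time is at most $L$ outside an event of probability $Ce^{-cL}$. Fix $m\le L$ and condition on $b_{m+1},\dots,b_L$. By Lemma \ref{lem:escape}, the probability that the arrival time is $m$ and $\gamma\in H$ is at most $Ce^{-cj}$. Now sum over $m$.
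\end{proof}

\subsection{Limit subspaces}
For $v\in S$, let $\mathcal C_v$ be the set of non-zero elements in the closure of $K_v\Gp$ in $E_v$, and let $r_v$ be their least rank on $V_v$. Fix a probability measure $\eta_v$ on the compact set $\PP(\mathcal C_v)$, stationary for left multiplication. The following lemma is standard (cf.\ \cite[Chap.~4]{BQbook}).

\begin{lem}\label{lem:boundary}
For a.e.\ $b$ there are subspaces $W_v(b)\subseteq V_v$ of dimension $r_v$, with $W_v(gb)=gW_v(b)$, such that:
\begin{enumerate}
\item every non-zero limit point of scalar multiples of $g_n'$ has image $W_v(b)$;
\item $\theta V_v=W_v(b)$ for all $\theta$ in the support of $(\eta_v)_b$;
\item the $\Q$-space $W_b=\{w\in V_\A: w_v\in W_v(b)\text{ for all }v\in S\}$ meets $V$ only in $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For non-zero $\xi,\theta\in E_v$ we have $\xi E_v\theta\ne0$. Lemma \ref{lem:escape} and stationarity then give $\eta_v\{\theta:\xi\theta=0\}=0$. So $\xi\eta_v$ is well defined, and depends continuously on $\xi\neq0$.

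Let $W_v(b)$ be the span of the images of the elements of $\operatorname{supp}(\eta_v)_b$. The corresponding span for $\eta_v$ is $V_v$, because $E_v\theta E_v=E_v$. Let $\xi$ be a limit point as in (1). By Proposition \ref{prop:F}, $(\eta_v)_b=\xi h\eta_v$ for all $h\in\Gp$, and hence for all $h\in\mathcal C_v$ with $\xi h\ne0$. For these $h$ we get $W_v(b)=\xi hV_v$. Taking $h=1$ gives (1). We may also take $h$ of rank $r_v$, so $\dim W_v(b)\le r_v$. Since all elements of $\mathcal C_v$ have rank at least $r_v$, equality holds, and (2) follows.

The image of $\Gamma_0$ in $E^\times/K^\times$ is infinite by connectedness, and integral outside $S$. It is therefore unbounded at some $v\in S$. A compact subsemigroup of a group is a group, so $\mathcal C_v$ contains a singular element, and $W_v(b)\ne V_v$. Thus $V\cap W_b$ is a proper subspace of $V$ with stationary law. By Lemma \ref{lem:countable} it is invariant, hence zero.
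\end{proof}

We identify $W_b$ with its image in $X$.

\subsection{A weighted law of angles}
Let $\Theta=\prod_{v\in S}(E_v\setminus\{0\})$, with $\Gamma_0$ acting on the left, and put
\[
\rho(\theta)=\exp\Bigl(-\varepsilon\sum_{v\in S}\bigl|\log\|\theta_v\|\bigr|\Bigr).
\]
Let $\theta\in\Theta$, and let $f\in F$ be the class of some positive word of length $n$. Denote by $P_{n,f,\theta}$ the probability measure on positive words $a$ of length $n$ and class $f$ which is proportional to $\mu^{*n}(a)\rho(a'\theta)$. For $v\in S$ and $u\in V_v\setminus\{0\}$ put
\[
\Delta(a,u)=\log\frac{\|a'\|_v\,|u|}{|a'u|}\ge0 .
\]

\begin{lem}\label{lem:angles}
If $\varepsilon>0$ is small enough, then $\int\Delta(a,u)\,dP_{n,f,\theta}(a)\le C$, uniformly in $n,f,\theta$ and $u$.
\end{lem}

\begin{proof}
Define $Q$ in the same way as $P_{n,f,\theta}$, but with $\rho(a'\theta)$ replaced by
\[
\rho_0(a)=\exp\Bigl(-\varepsilon\sum_{w\in S}\bigl|\log(\|a'\|_w\|\theta_w\|)\bigr|\Bigr).
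\]
Let $1\le L\le n$. Write $a=a_1a_2$, where $a_2$ has length $L$, and fix $a_1$. Then $a'=a_1'\gamma$ with $\gamma$ as in Lemma \ref{lem:small}, and $\|\gamma^{\pm1}\|_w\le e^{C_1L}$ for $w\in S$. So $\rho_0$ varies with $a_2$ by a factor of at most $e^{2\varepsilon|S|C_1L}$. The class of $a_2$ is prescribed, and the non-zero probabilities of classes under $\mu^{*L}$ are bounded below. Hence, under $Q$, the law of $a_2$ given $a_1$ is at most $Ce^{2\varepsilon|S|C_1L}\mu^{*L}$.

By simplicity of $E_v$ and compactness, the map $r\mapsto a_1'ru$ on $E_v$ has norm at least $c\|a_1'\|_v|u|$. Apply Lemma \ref{lem:small} to its largest coordinate. For small $\varepsilon$ we get
\[
Q\{a:\Delta(a,u)>CL\}\le Ce^{-cL/2}.
\]
This also holds for $L>n$, since $\Delta=O(n)$. Thus $\int e^{\delta\Delta(a,u)}dQ\le C$, where $\delta>0$ and $C$ do not depend on $n,f,\theta,u$ or on the small number $\varepsilon$.

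Choose unit vectors $u_w$ with $|\theta_wu_w|=\|\theta_w\|$, and put $\Delta'(a)=\sum_w\Delta(a,\theta_wu_w)$. Then
\begin{equation}\label{eq:frame}
0\le\sum_{w\in S}\log\frac{\|a'\|_w\|\theta_w\|}{\|a'\theta_w\|}\le\Delta'(a),
\end{equation}
and each term of the sum is non-negative. So $\rho(a'\theta)/\rho_0(a)$ lies between $e^{-\varepsilon\Delta'}$ and $e^{\varepsilon\Delta'}$. The integral in the lemma is therefore at most $\int\Delta e^{\varepsilon\Delta'}dQ\big/\int e^{-\varepsilon\Delta'}dQ$. For small $\varepsilon$ this is bounded, by the inequalities of H\"older and Jensen.
\end{proof}

We fix such an $\varepsilon$.

\subsection{The drift}

\begin{prop}\label{prop:drift}
Let $\nu$ be a stationary probability measure on $X$ with $\nu_b(y+W_b)=0$ for a.e.\ $(b,y)$. Then $\nu$ is Haar measure.
\end{prop}

\begin{proof}
\emph{Step 1: conditional measures.} Lift $(\eta_v)_b$ to $E_v\setminus\{0\}$ using Haar measure on $K_v^\times$, and let $\lambda_b$ be the product of these lifts. The integral $\int\rho\,d\lambda_b$ is finite and independent of $b$; normalize it to be $1$. Give $\Omega=B\times\Theta\times X$ the probability measure
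\[
d\mathbf P=\rho(\theta)\,d\lambda_b(\theta)\,d\nu_b(y)\,d\beta(b).
\]
For $\omega=(b,\theta,y)$, let $f_n$ be the class of $g_n$, and put $\theta^{(n)}=g_n'^{-1}\theta$. The $\sigma$-algebras
\[
\mathcal Q_n=\sigma\bigl(T^nb,\ f_n,\ \theta^{(n)},\ g_n'^{-1}y\bigr)
\]
decrease. Let $\mathcal Q_\infty$ be their intersection. For a positive word $a$ of length $n$ and class $f_n$ put
\[
\omega^a=\bigl(aT^nb,\ ag_n^{-1}\theta,\ ag_n^{-1}y\bigr).
\]
Here $ag_n^{-1}=a'g_n'^{-1}$. By the definition of limit measures, this element takes $\lambda_b\otimes\nu_b$ to $\lambda_{aT^nb}\otimes\nu_{aT^nb}$. Hence the conditional measure of $\mathbf P$ given $\mathcal Q_n$, at $\omega$, is the law of $\omega^a$ when $a$ has law $P_{n,f_n,\theta^{(n)}}$. We use this formula at every $\omega\in\Omega$. Note that the law of $a$ does not depend on $y$.

Let $m_{n,\omega}$ be the projection of this conditional measure to $\Theta\times X$. Put $m_\omega=\lim_nm_{n,\omega}$ whenever the vague limit exists. By the reverse martingale theorem it exists a.e., and is the conditional law of $(\theta,y)$ given $\mathcal Q_\infty$. For $u\in V_S$ put $R_u(\theta,y)=(\theta,y+\theta u)$, and let $R_u$ act on $\Omega$ leaving $b$ fixed. This map commutes with $\Gamma_0$. So whenever $m_\omega$ exists,
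\begin{equation}\label{eq:m}
m_{\omega^a}=m_\omega,\qquad m_{R_u\omega}=R_um_\omega .
\end{equation}
Let $\operatorname{St}(\omega)=\{u\in V_S:R_um_\omega=m_\omega\}$.

\smallskip
\emph{Step 2: extra invariance.} We claim that for a.e.\ $\omega$ there is $C$ with the following property. For any positive numbers $(\delta_v)_{v\in S}$, some $u\in\operatorname{St}(\omega)$ satisfies
\begin{equation}\label{eq:size}
C^{-1}\le\max_{v\in S}|\theta_vu_v|/\delta_v\le C .
\end{equation}

Use Lemma \ref{lem:boundary} and the theorems of Lusin and Egorov to choose a compact $\Omega_1\subseteq\Omega$, of measure as close to $1$ as we wish, on which:
\begin{itemize}
\item $m_\omega$ exists and is continuous in $\omega$;
\item $\theta_vV_v=W_v(b)$, and this space has dimension $r_v$;
\item $\sup_{|u|\le1}\operatorname{dist}(g_n'u,W_v(b))/\|g_n'\|_v\to0$ uniformly.
\end{itemize}
Let $\Omega_2$ be the set of points of $\Omega_1$ at which $\mathbf P(\Omega_1\mid\mathcal Q_n)>3/4$ for all $n$. By the maximal inequality its measure is also close to $1$. It suffices to prove the claim for a.e.\ $\omega=(b,\theta,y)\in\Omega_2$. Constants may now depend on $\Omega_1$, but not on $(\delta_v)$.

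By Lemma \ref{lem:angles}, \eqref{eq:frame} and Fatou's lemma, we may assume that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\ \max_{v\in S}\|g_n'\|_v\|\theta_v^{(n)}\|<\infty .
\end{equation}
We may also assume that $y$ lies in the support of the restriction of $\nu_b$ to $\{x:(b,\theta,x)\in\Omega_2\}$. Since $y+W_b$ is a null set, there are $w^j\to0$ in $V_\A$ with $w^j\notin W_b$ and $\omega_j=(b,\theta,y+w^j)\in\Omega_2$. Put
\[
d_n(j)=\max_{v\in S}\frac{|g_n'^{-1}w_v^j|}{\delta_v\|\theta_v^{(n)}\|}.
\]
Then $d_{n+1}(j)\le Cd_n(j)$, and $d_n(j)\to0$ as $j\to\infty$ for fixed $n$. For fixed $j$ the sequence $d_n(j)$ is unbounded. Otherwise, by \eqref{eq:liminf}, all the numbers $\|g_n'\|_v|g_n'^{-1}w^j_v|$ would be bounded along a subsequence, and Lemma \ref{lem:boundary}(1) would give $w^j\in W_b$. So for large $j$ we can choose $n=n_j$ with $1\le d_n(j)\le C$, and $n_j\to\infty$.

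The words $a$ of length $n_j$ for which both $\omega^a$ and $\omega_j^a$ lie in $\Omega_1$ have weight more than $1/2$. By Lemma \ref{lem:angles}, \eqref{eq:frame} and Markov's inequality, one of them, $a=a_j$, also satisfies
\[
\|a'\|_v\|\theta_v^{(n)}\|\asymp\|a'\theta_v^{(n)}\|\asymp1,\qquad |a'g_n'^{-1}w_v^j|\asymp\|a'\|_v|g_n'^{-1}w_v^j|\qquad(v\in S).
\]
The points $\omega^a$ and $\omega_j^a$ differ only in the last coordinate, by $z^j=a'g_n'^{-1}w^j$. The estimates above give $\max_v|z^j_v|/\delta_v\asymp1$. The component of $z^j$ outside $S$ tends to $0$. By the choice of $\Omega_1$, the distance from $z_v^j$ to the image of $a'\theta_v^{(n)}$ tends to $0$.

Pass to a subsequence along which $\omega^{a_j}\to\omega^*=(b^*,\theta^*,y^*)\in\Omega_1$ and $z^j\to z\in V_S$. The ranks are constant on $\Omega_1$, so $z=\theta^*u$ for some $u\in V_S$, and $\ker\theta^*_v=\ker\theta_v$. Thus $\omega_j^{a_j}\to R_u\omega^*\in\Omega_1$. By \eqref{eq:m} and continuity,
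\[
m_{\omega^*}=m_\omega,\qquad R_um_{\omega^*}=m_{R_u\omega^*}=\lim_jm_{\omega_j}=m_\omega .
\]
Hence $u\in\operatorname{St}(\omega)$. Finally, $\theta_v$ and $\theta_v^*$ have the same kernel and lie in a compact set of matrices of constant rank. So $|\theta_vu_v|\asymp|\theta_v^*u_v|=|z_v|$, which proves \eqref{eq:size}.

\smallskip
\emph{Step 3: Fourier coefficients.} Let $N_\omega\subseteq V^*$ be the span of those $\kappa$ for which $e_\kappa$ is trivial on $\theta\operatorname{St}(\omega)$. We show that $N_\omega\ne V^*$ a.e. Otherwise there is an integer $q\geq1$ with $\theta\operatorname{St}(\omega)\subseteq V+q^{-1}\widehat\Lambda$. Write the element in \eqref{eq:size} as $\theta u=r+l$, with $r\in V$ and $l\in q^{-1}\widehat\Lambda$. For finite $v$, choose $\delta_v$ so large that $|l_v|<\delta_v/C$ for all $l\in q^{-1}\widehat\Lambda$. The upper bounds in \eqref{eq:size} at these places confine $r$ to a fixed lattice of $V$. If the archimedean $\delta_v$ are small enough, it follows that $r=0$. This contradicts the lower bound in \eqref{eq:size}.

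The conditional law of $y$, given $\mathcal Q_\infty$ and $\theta$, is invariant under translation by $\theta\operatorname{St}(\omega)$. Therefore $|\hat\nu(\kappa)|\le\mathbf P(\kappa\in N_\omega)$ for all $\kappa$. By stationarity,
\[
|\hat\nu(\kappa)|\le\int\frac1M\sum_{j=1}^M\mu_0^{*j}\{g:\kappa g\in N_\omega\}\,d\mathbf P(\omega).
\]
For $\kappa\ne0$ the integrand tends to $0$ as $M\to\infty$. If it did not, a limit of the averaged laws of $[\kappa g]$ would be a stationary measure on $\PP(V_\R^*)$ charging a proper rational subspace. The masses of the charged rational subspaces of least dimension would form a finite stationary measure on a countable set, contrary to Lemma \ref{lem:countable} and irreducibility. So $\hat\nu(\kappa)=0$.
\end{proof}

\subsection{Measures carried by leaves}
We need a fact on stationary vectors; compare \cite{Bo}.

\begin{lem}\label{lem:vector}
If $v$ is archimedean and $V_v\setminus\{0\}$ carries a stationary probability measure $\sigma$, then $V_v\subseteq V^0$.
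\end{lem}

\begin{proof}
The support of $\sigma$ spans a faithful $E_v$-module. So a set of elements $r\in E_v$ is bounded whenever the measures $r\sigma$ form a tight family on $V_v$. For a typical $b$, the sequence $g_n'$ is therefore bounded. A limit point $\xi$ satisfies $\xi h\sigma=\sigma_b$ for all $h\in\Gp$. Hence $\xi\neq0$ and $\xi\Gp$ is bounded. If $u_1,\dots,u_m\in\Gp$ span $E$, then $r\mapsto\max_i\|\xi u_ir\|$ is a norm on $E_v$. So $\Gp$ is bounded.

The sets $\{x:\sup_{h\in\Gp}|hx|\le R\}$ are mapped into themselves by $\Gp$, so the restrictions of $\sigma$ to them are stationary. We may thus assume from the start that $\sigma$ has bounded support. For a Euclidean norm, $h\mapsto\int|\xi hx|^2d\sigma(x)$ is a polynomial which is constant on $\Gp$, and hence on $\Gamma_0$. So $\xi\Gamma_0$ is bounded, and as before $\Gamma_0$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
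Let $\nu$ be ergodic and different from Haar measure. The function $\nu_b(y+W_b)$ is constant by Proposition \ref{prop:F}(3), and positive by Proposition \ref{prop:drift}. So $\nu_b$ is carried by finitely many cosets of $W_b$.

We show that $\nu_b(W_b)=1$, using a coupling which appears in \cite{FV}. Fix a typical $b$, and let $y$ have law $\nu$. The additive maps $r\mapsto g_n'ry$ are random elements of the compact group $\operatorname{Hom}(E,X)$. Let $\zeta$ be a limit in law of a subsequence. For each $h\in\Gp$ the point $\zeta(h)$ has law $\nu_b$. So almost surely the induced $\Q$-linear map $E\to X/W_b$ takes finitely many values on $\Gp$. Then $\Gp$ lies in finitely many translates of its kernel, and by connectedness in just one. The kernel therefore contains all $h-1$, $h\in\Gp$. These span a non-zero two-sided ideal, which is $E$. Thus $\zeta(1)\in W_b$, as required.

By Lemma \ref{lem:boundary}(3), for a.e.\ $(b,y)$ the point $y$ has a unique lift $w(b,y)\in W_b\subseteq V_\A$, and $w(gb,gy)=gw(b,y)$. Each archimedean component of $w$ has a stationary law. By Lemma \ref{lem:vector}, $w\in V^0\times V_{\rm f}$ almost surely.
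\end{proof}

\section{Random walks on tori}

We return to the affine action, and prove that uniqueness holds when there is no trap. The converse is proved in \S\ref{sec:trap}. We need two lemmas which produce traps.

Let $V$ be an irreducible module. Call $y\in V_\R$ \emph{stable} if there is an integer $q\ge1$ such that, for a set of $b$ of positive measure,
\[
q\,D_{g_n'}D_u\,y\longrightarrow0\ \text{ in }V_\R/\Lambda\qquad\text{for all }u\in\Gp .
\]

\begin{lem}\label{lem:stable}
Every stable vector lies in $V^-+V$.
\end{lem}

\begin{proof}
We may assume $q=1$. In this proof we write $g$ for $D_g$. The $\Z$-span $\mathcal O$ of $\Gp$ is a lattice in $E$. For $b$ as in the definition, the homomorphisms $r\mapsto g_n'ry$ from $\mathcal O$ to $V_\R/\Lambda$ tend to $0$. They lift to $\Q$-linear maps $\phi_n:E\to V_\R$ with $\phi_n\to0$.

The increments $\gamma_n=g_n'^{-1}g_{n+1}'$ lie in a finite set, so $N\gamma_n\in\mathcal O$ for a fixed integer $N\geq1$. For $r\in\mathcal O$, the vector $\phi_{n+1}(Nr)-\phi_n(N\gamma_nr)$ lies in $\Lambda$ and tends to $0$. Hence $\phi_{n+1}(r)=\phi_n(\gamma_nr)$ for all large $n$ and all $r$. So $\psi(r)=\phi_n(g_n'^{-1}r)$ is eventually independent of $n$, and
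\[
\psi(r)-ry\in V,\qquad\psi(g_n'r)\to0\qquad(r\in E).
\]
Only countably many $\psi$ have the first property. We may therefore fix one which has the second with positive probability. Extend it $\R$-linearly to $E\otimes\R=\prod_{v\mid\infty}E_v$.

For $g\in\Gp$ let $p(g)$ be the probability that $\psi(g\,g_{\tau_j}r)\to0$ for all $r$, as $j\to\infty$. This function satisfies the hypothesis of Proposition \ref{prop:F}(1), and $p(1)>0$. By L\'evy's zero-one law and that proposition, with positive probability $p(g_n'u)\to1$ for all $u\in\Gp$. So there is a basis of $E$, consisting of elements of $\Gp$, on which $p>1-1/\dim_\Q E$. With positive probability, then,
\[
\psi(r_1g_{\tau_j}r_2)\to0\qquad\text{for all }r_1,r_2\in E\otimes\R .
\]
Suppose that $\psi$ does not vanish on $E_v$. As $E_v$ is simple, $g_{\tau_j}\to0$ in $E_v$ with positive probability, and hence almost surely. By \cite[Lemma 3.4]{BP}, if products of i.i.d.\ matrices with a finite logarithmic moment tend to $0$ almost surely, then their top Lyapunov exponent is negative. So $V_v\subseteq V^-$.

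Thus $\psi$ vanishes on $E_v$ whenever $V_v\not\subseteq V^-$, and there is at least one such $v$. The smallest subspace of $E$ whose real span contains $E_v$ is a two-sided ideal, so it is $E$. For $s\in E$, the map $r\mapsto\psi(sr)-s\psi(r)$ takes $E$ to $V$, and its real extension vanishes on $E_v$. It is therefore zero. So $\psi(r)=r\psi(1)$, whence $\psi(1)\in V^-$ and $y\in\psi(1)+V$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $V$ be an irreducible quotient of $\Q^d$ with non-trivial linear action. There are integers $n_g$, $g\in\Gp$, almost all zero, with $\sum n_gD_g=0$ on $V$ and $\sum n_g\ne0$. For $h\in\Gp$, the vector
\[
y_h=\sum_gn_g\bigl(hg(x)-gh(x)\bigr)\in V_\R
\]
does not depend on $x\in V_\R$. If all $y_h$ lie in $V^-+V$, then there is a trap.
\end{lem}

\begin{proof}
If there were no such integers, $D_g\mapsto1$ would define a ring homomorphism $E\to\Q$. It would be injective, since $E$ is simple, so the action would be trivial.

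Put $N=\sum n_g$. The point $x_0=N^{-1}\sum n_g\,g(x)$ does not depend on $x$. Since $h$ is affine, $y_h=N(h(x_0)-x_0)$. Under the hypothesis, $\Gp$ fixes $x_0$ modulo $V^-+V$, and hence so does $\Gamma_0$. The preimages in $\R^d$ of $0$ and $V^-$, together with a lift of $x_0$, form a trap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Suppose that $X_{\Q^d}$ carries a stationary probability measure other than Haar measure. This is the case if $\T^d$ carries such a $\mu$-stationary measure. We will find a trap.

Let $V$ be a quotient of $\Q^d$ of least dimension for which $X=X_V$ carries such a measure $\nu$. We may take $\nu$ ergodic. Let $V_1\subseteq V$ be an irreducible submodule, and put $Y=X_{V_1}$ and $Z=X/Y$. By minimality, Haar measure is the only stationary measure on $Z$. So $\nu$ and $\nu_b$ project to Haar measure on $Z$. Characters of $X$ with the same restriction to $Y$ are therefore orthonormal for these measures. Bessel's inequality gives
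\begin{equation}\label{eq:Bessel}
\sum_{l\in V_1^\perp}|\hat\nu(\kappa+l)|^2\le1,\qquad\sum_{l\in V_1^\perp}|\hat\nu_b(\kappa+l)|^2\le1\qquad(\kappa\in V^*).
\end{equation}
Fix $\kappa\ne0$ with $\hat\nu(\kappa)\ne0$. By minimality $e_\kappa$ does not factor through a proper quotient of $V$. So $\kappa$ is \emph{cyclic}, meaning that the forms $\kappa D_g$, $g\in\Gp$, span $V^*$. In particular $\kappa|_{V_1}\neq0$.

\medskip
\emph{Case 1: the linear action on $V_1$ is trivial.} The set $\kappa+V_1^\perp$ is invariant, and by \eqref{eq:Bessel} the function $\int|\hat\nu_b(\cdot)|^2d\beta$ is a finite stationary measure on it. By Lemma \ref{lem:countable}, $\kappa$ is fixed, so $\dim V=1$. Stationarity now reads $\hat\nu(\kappa)=\hat\nu(\kappa)\sum_g\mu_0(g)e_\kappa(g(0))$. Hence $\kappa(g(0))\in\Z$ for all $g\in\Gamma_0$. There is a trap with $x_0=0$ and $U=W=\ker(\R^d\to V_\R)$.

\medskip
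\emph{Case 2: the linear action on $V_1$ is commutative and non-trivial.} We first show that the linear action on $V$ is commutative. Take a typical $b$ with $\delta=|\hat\nu_b(\kappa)|>0$, and put $\kappa_n=\kappa D_{g_n'}$. Then $|\hat\nu(\kappa_nD_h)|\to\delta$ for every $h\in\Gp$.

Call a finite non-empty $\mathcal H\subseteq\Gp$ admissible if all its elements have the same linear part on $V_1$. For such $\mathcal H$, \eqref{eq:Bessel} shows that for large $n$,
\begin{equation}\label{eq:few}
\#\{\kappa_nD_h:h\in\mathcal H\}\le2/\delta^2 .
\end{equation}
This is a Zariski closed condition on $\kappa_n$. By noetherianity, finitely many of these conditions imply all the others. So for some $n$, \eqref{eq:few} holds for every admissible $\mathcal H$.

Fix this $n$, and choose $\mathcal H$ so that the set $\mathcal S$ in \eqref{eq:few} is as large as possible. For $u,g,h\in\Gp$ the set $\mathcal Hugh\cup\mathcal Huhg$ is admissible, so $\mathcal SD_{ugh}=\mathcal SD_{uhg}$. Take $l\in\mathcal S$. The map $(u,g,h)\mapsto lD_{ugh}D_{uhg}^{-1}$ has values in $\mathcal S$, so by connectedness it is constantly $l$. Thus $lD_u(D_gD_h-D_hD_g)=0$. As $l$ is cyclic, $D_g$ and $D_h$ commute on $V$.

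We now argue as in \cite{DGW}. For $g,h\in\Gp$, the vector $y=hg(x)-gh(x)\in V_\R$ does not depend on $x$. The measures $g_n'uhg\,\nu$ and $g_n'ugh\,\nu$ both tend to $\nu_b$, and differ by the translation $D_{g_n'}D_uy$. So whenever $\hat\nu_b(\kappa)\ne0$, we have $e_\kappa(D_{g_n'}D_uy)\to1$ for all $u\in\Gp$. By commutativity the same holds with $\kappa$ replaced by any element of the group generated by the $\kappa D_u$. This group contains a non-zero multiple of the dual lattice of $\Lambda$. Hence the image of $y$ in any irreducible quotient of $V$ is stable.

A finite-dimensional module over a commutative algebra has a quotient isomorphic to any given irreducible submodule. Lemmas \ref{lem:stable} and \ref{lem:fixed}, applied to a quotient isomorphic to $V_1$, give a trap.

\medskip
\emph{Case 3: the linear action on $V_1$ is not commutative.} Theorem \ref{thm:linear} applies to $Y$. Let $Y^0\cong V_1^0\times(V_1)_{\rm f}$ be the subgroup appearing there.

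\smallskip
\emph{Step 1: an equivariant section.} We construct an integer $m\ge1$ and a measurable map $s:B\times Z\to\bar X$ such that
\begin{equation}\label{eq:section}
s(gb,gz)=D_g\,s(b,z)+m\,g(0),\qquad s(b,z)\text{ projects to }m\bar z\in\bar Z .
\end{equation}
Disintegrate $\nu_b=\int\nu_{b,z}\,dz$ over $Z$. Then $\nu_{gb,gz}=g\nu_{b,z}$. Choose $(b,z)$ at random, and then $x,x'$ independently with law $\nu_{b,z}$. The law of $x'-x\in Y$ is stationary for the linear action. Its Fourier coefficient at $\kappa|_{V_1}$ is
\[
\iint|\hat\nu_{b,z}(\kappa)|^2\,dz\,d\beta\ge|\hat\nu(\kappa)|^2>0 .
\]
By Theorem \ref{thm:linear} this law charges $Y^0$. By Proposition \ref{prop:F}(3), $\nu_{b,z}(x+Y^0)$ is a positive constant. So $\nu_{b,z}$ is carried by finitely many cosets of $Y^0$.

Define the \emph{centre} of a probability measure $\sigma$ on a Euclidean space to be the minimum point of the proper, strictly convex function
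\[
o\mapsto\int\bigl(\sqrt{1+|u-o|^2}-|u|\bigr)\,d\sigma(u).
\]
It is equivariant under isometries. Given $(b,x)$, choose $x'$ from $\nu_{b,z}$ conditioned on $x+Y^0$. Let $o(b,x)$ be the centre of the law of the $V_1^0$-component of $x'-x$, and let $\Pi(b,x)$ be the image of $x+o(b,x)$ in $\bar X$. Then $\Pi(gb,gx)=g\Pi(b,x)$. If $x'-x\in Y^0$, then $\Pi(b,x')-\Pi(b,x)$ is a torsion point.

So the image $\lambda_{b,z}$ of $\nu_{b,z}$ under $\Pi(b,\cdot)$ is purely atomic, lies over $\bar z$, and satisfies $\lambda_{gb,gz}=g\lambda_{b,z}$. The mass of the atom $\Pi(b,x)$ does not decrease when $(b,x)$ is replaced by $(gb,gx)$, so it is constant. Hence $\lambda_{b,z}$ is uniform on a fixed number $m$ of points, which $g$ maps bijectively onto the atoms of $\lambda_{gb,gz}$. Their sum $s(b,z)$ satisfies \eqref{eq:section}.

\smallskip
\emph{Step 2: a multiple of the section is affine.} On $B\times Z^3$ consider
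\[
w(b,z,t,u)=s(b,z+t+u)-s(b,z+t)-s(b,z+u)+s(b,z)\in\bar Y .
\]
We have $w(gb,gz,D_gt,D_gu)=D_g\,w(b,z,t,u)$, so the law of $w$ is stationary. For a character $\chi$ of $\bar X$ put $\Phi_b=\chi\circ s(b,\cdot)$. The usual formula for the Gowers $U^2$ norm gives
\begin{equation}\label{eq:U2}
\iiint\chi(w)\,dz\,dt\,du=\sum_l|\widehat{\Phi_b}(l)|^4>0 .
\end{equation}
So the law of $w$ is not Haar measure on $\bar Y$. Lift it to $Y$ and apply Theorem \ref{thm:linear}. With positive probability, $w$ is the sum of an element of $V_1^0$ and a torsion point. Such a decomposition is unique, and its existence is an invariant event.

Let $\phi$ be the $V_1^0$-component of $w$ divided by its norm, with $\phi=0$ where this is undefined. By Lemma \ref{lem:eigen}, the non-zero Fourier coefficients of $\phi$ are common eigenvectors of the $D_g$ in $V_1\otimes\mathbb C$. They are thus fixed by all commutators. The space of vectors fixed by all commutators is rational, invariant and proper, so it is zero. Hence $\phi=0$. It follows that $\mathcal E=\{qw=0\}$ has positive measure for some integer $q\geq1$.

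The set $\mathcal E$ is mapped into itself by $\Gp$, so it is invariant modulo null sets. Apply Lemma \ref{lem:eigen} to its indicator. This function does not depend on $b$. In every character which occurs in its Fourier series, the factor depending on $z$ is an invariant function on $Z$. That factor is trivial, because Haar measure is the only stationary measure on $Z$. So the indicator does not depend on $z$ either, and the set
\[
\mathcal E'=\{(t,u)\in Z^2:\ qw(\cdot,\cdot,t,u)=0\text{ a.e.}\}
\]
has positive measure. It is symmetric in $t$ and $u$. Its sections are subgroups, since
\[
w(b,z,t+t',u)=w(b,z+t',t,u)+w(b,z,t',u).
\]
A subgroup of positive measure in the connected group $Z$ is all of $Z$. Applying this first in $t$ and then in $u$, we get $\mathcal E'=Z^2$.

Replace $s$ and $m$ by $qs$ and $qm$. Now $w=0$, so \eqref{eq:U2} gives $\sum|\widehat{\Phi_b}(l)|^4=1=\sum|\widehat{\Phi_b}(l)|^2$. Each $\Phi_b$ is therefore a constant times a character. Thus
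\[
s(b,z)=s_0(b)+\overline{L_bz}
\]
for a $\Q$-linear map $L_b:V/V_1\to V$. By \eqref{eq:section}, $m^{-1}L_b$ is a section of $V\to V/V_1$, and $L_{gb}D_g=D_gL_b$. By Lemma \ref{lem:countable}, $L_b$ commutes with the action. So $L_{gb}=L_b$, and $L_b$ is a constant $L$.

\smallskip
\emph{Step 3: the trap.} The quotient $V'=V/\operatorname{Im}L$ is isomorphic to $V_1$. Let $s'(b)$ be the image of $s_0(b)$ in $\bar X_{V'}$. Then $s'(gb)=g\star s'(b)$, where $g\star x=D_gx+m\,g(0)$. The law $\nu'$ of $s'$ is stationary for the action $\star$. Its limit measures are $\delta_{s'(b)}$, because $g_{\tau_j}\star\nu'$ is the law of $s'$ given the first $j$ blocks.

Take $n_g$ and $y_h$ as in Lemma \ref{lem:fixed}, for $V'$. For $u,h\in\Gp$ and every $x\in\bar X_{V'}$,
\[
m\,D_{g_n'}D_u\,y_h=\sum_gn_g\bigl((g_n'uhg)\star x-(g_n'ugh)\star x\bigr).
\]
By Proposition \ref{prop:F}(2), for a.e.\ $b$ the right side tends to $0$ in $\nu'$-measure. The left side does not depend on $x$, so it tends to $0$. Thus every $y_h$ is stable, and Lemmas \ref{lem:stable} and \ref{lem:fixed} give a trap.
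\end{proof}

The denominators in a trap are bounded along positive words. Indeed, the vectors $g(x_0)-x_0$, $g\in\Gamma^+$, lie in the finitely generated group spanned by the images of $x_0,\alpha_1,\dots,\alpha_k$ under integer matrices. Its intersection with $W+\Q^d$ is finitely generated. So for some integer $q\geq1$,
\begin{equation}\label{eq:denominator}
g(x_0)-x_0\in W+q^{-1}\Z^d\qquad(g\in\Gp).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:expanding}]
Every orbit closure carries a $\mu$-stationary measure, so (1) implies (2). Clearly (2) implies (3). It remains to show that a trap contradicts (3).

We first check that $W=U$ in any trap. Otherwise consider the homomorphism $\chi(g)=\log|\det(D_g|_{W/U})|$ on $\Gamma_0$. The expected number of visits of $g_n$ to each class of $F$ during $0\le n<\tau$ is one. Therefore
\[
\int\chi\,d\mu_0=\sum_ip_i\sum_{f\in F}\chi(t_f^{-1}h_it_{fh_i})=\frac1{|F|}\sum_ip_i\sum_{f\in F}\chi\bigl(t_f^{-1}h_i^{|F|}t_f\bigr).
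\]
The right side is non-negative, by the assumption on eigenvalues. So $W/U$ is not contracted.

By \eqref{eq:denominator}, the sets $g(x_0+U)$, $g\in\Gp$, project into a finite union $\mathcal T$ of translates of the subtorus defined by $U$. If $g\in\Gamma^+$ has class $f$, then $t_fg\in\Gp$. So the projection of $g(x_0+U)$ is one of the finitely many components of the preimage of $\mathcal T$ under $t_f$. The union of these projections, over all $g\in\Gamma^+$, contradicts (3).
\end{proof}

\subsection{Further remarks}\label{ss:remarks}
In the setting of \cite{DGW} the criterion takes the following form.

\begin{prop}
Suppose that the $D_i$ commute and have all eigenvalues of modulus greater than $1$. Let $J$ be the smallest closed subgroup of $\T^d$ which contains the vectors \eqref{eq:DGW} and is mapped into itself by every $D_i$. Then Haar measure is the only $\mu$-stationary measure if and only if $J=\T^d$.
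\end{prop}

\begin{proof}
The translations by the vectors \eqref{eq:DGW} are commutators in $\Gamma$. Their conjugates are the translations by the images of these vectors under the $D_g$, and all of them lie in $\Gamma_0$. If there is a trap then $W=U$, so these images lie in $U+\Q^d$. For $g\in\Gamma^+$ they generate a finitely generated group, so they lie in $U+q^{-1}\Z^d$ for some $q$. Hence $J\ne\T^d$.

Conversely, the $h_i$ commute on $\T^d/J$, so they preserve the finite non-empty set of fixed points of $h_1$ there. If $J\ne\T^d$, its preimage is a proper closed invariant set.
\end{proof}

\section{Equidistribution in self-affine sets}

We follow the scheme of \cite{SW} and \cite{DGW}. We use \cite[Prop.~5.1]{SW}: if $(b_n\cdots b_1x)_n$ is almost surely equidistributed with respect to $\nu$, then $(b_n\cdots b_1x,\,T^nb)_n$ is almost surely equidistributed with respect to $\nu\otimes\beta$. As noted in \cite{DGW}, its proof applies to semigroups.

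\begin{proof}[Proof of Theorem \ref{thm:fractal}]
By induction on $n$,
\[
D_{i_n}\cdots D_{i_1}\pi(\underline i)=h_{i_n}\circ\cdots\circ h_{i_1}(0)+\pi(T^n\underline i).
\]
The eigenvalues of the $D_i$ have modulus greater than $1$, so the proof of Corollary \ref{cor:expanding} shows that there is no trap. By Corollary \ref{cor:traj} and the result just quoted, the pair of terms on the right is almost surely equidistributed with respect to $\mathrm{Haar}\otimes\pi\beta$. Addition maps this measure to Haar measure.
\end{proof}

\section{When there is a trap}\label{sec:trap}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Let $(U,W,x_0)$ be a trap. Put $V=\Q^d/(U\cap\Q^d)$ and $W'=W/U\subseteq V_\R$. Since $W'$ is contracted, $W'\cap V=0$; in particular $W\ne\R^d$. For $g\in\Gamma_0$, write the image of $g(x_0)-x_0$ in $V_\R$ uniquely as $w(g)+r(g)$, with $w(g)\in W'$ and $r(g)\in V$. Then
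\[
w(gh)=w(g)+D_gw(h).
\]
An element of $\Gp$ of length $n$ is a product of $n$ increments from a finite set. So $\log^+|w(g_\tau)|=O(\tau)$, which is integrable. Since $W'$ is contracted, $w(g_{\tau_j})$ converges almost surely as $j\to\infty$, and its laws are tight.

Let $\nu_0$ be a limit point of the measures $\frac1M\sum_{j\le M}\mu_0^{*j}*\delta_{x_0}$ on $\T^d$. It is $\mu_0$-stationary. By tightness and \eqref{eq:denominator}, it is carried by the projection of $x_0+W+q^{-1}\Z^d$, which has Haar measure zero.

Let $\tau^*$ be the first $n\ge1$ with $b_n\cdots b_1\in\Gamma_0$. A word of $\Gp$ has a non-empty proper prefix in $\Gamma_0$ if and only if it has such a suffix. So $b_{\tau^*}\cdots b_1$ also has law $\mu_0$. It follows that the finite measure
\[
\int\sum_{0\le n<\tau^*}(b_n\cdots b_1)\nu_0\,d\beta(b)
\]
is $\mu$-stationary. It dominates $\nu_0$, so it is not a multiple of Haar measure.
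\end{proof}

\begin{example}\label{ex:weights}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with contracted eigenline $E^s$ and expanded eigenline $E^u$. Choose $\alpha\in E^s\setminus(E^u+\Q^2)$, and put
\[
h_1(x)=Ax,\qquad h_2(x)=A^{-1}x,\qquad h_3(x)=x+\alpha .
\]
Here $G$ is connected and $\Q^2$ is irreducible, so $U=0$ in any trap. The condition $\alpha\in W+\Q^2$ forces $W=E^s$, and then $x_0=0$ satisfies \eqref{eq:trap}. The line $E^s$ is contracted exactly when $p_1>p_2$. So Haar measure is the only $\mu$-stationary measure if and only if $p_1\le p_2$. In particular all orbits are dense, and yet uniqueness fails when $p_1>p_2$. Thus the assumption on eigenvalues cannot be dropped from Corollary \ref{cor:expanding}. A similar dependence on the weights, for stiffness of a linear action on $\T^4$, is announced in \cite{FV}.
\end{example}

\end{document}
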